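\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{A characterization of quaternionic hyperbolic manifolds
by the decay of the Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We prove that a complete quaternionic-K\"ahler
manifold of dimension $4n\geq 8$, scalar curvature $-16n(n+2)$ and
infinite volume is covered by quaternionic hyperbolic space as soon as
its quaternionic-Weyl tensor is $o(e^{-2r})$ or belongs to $L^{2n+1}$.
Both exponents are optimal. No topological or asymptotic structure is
assumed.

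\section{Introduction}

A quaternionic-K\"ahler manifold of dimension $4n\geq 8$ is locally a
quaternionic space form precisely when its quaternionic-Weyl tensor
$W$ vanishes. On a complete manifold, much weaker conditions can force
$W=0$. David and Pontecorvo \cite{dp} proved that this happens on a
compact manifold of positive scalar curvature if $W(X,\cdot)=0$ for
one non-trivial Killing field $X$, and deduced their characterization
of $\mathbb HP^n$ by conformal-Killing $2$-forms. Proofs of the
LeBrun--Salamon conjecture, which classifies all complete manifolds of
positive scalar curvature in this class, have now appeared
\cite{oai}, \cite{hlw}.

Negative scalar curvature is far less rigid. The hyperbolic space
$\mathbb HH^n$ has an infinite-dimensional family of complete
quaternionic-K\"ahler deformations \cite{lebrun}, and it is not known
whether compact examples are locally symmetric. In this paper we
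determine how fast $W$ can decay on a manifold of infinite volume
without being zero. We normalize the reduced scalar curvature to be
$\nu=-4$, so that $\mathbb HH^n$ has sectional curvatures in
$[-4,-1]$. We write $r$ for the distance to a fixed point and
$B_R=\{r<R\}$.

\begin{thm}\label{main}
Let $(M,g)$ be a complete, connected quaternionic-K\"ahler manifold of
dimension $4n\geq8$, with $\nu=-4$ and infinite volume.
\begin{enumerate}
\item Either $M$ is a quotient of $\mathbb HH^n$, or
\begin{equation}\label{growth}
\liminf_{R\to\infty}\ e^{-2R}\int_{B_R}|W|^{2n}>0 .
\end{equation}
\item If $|W|=o(e^{-2r})$, or if $W\in L^p$ for some
$p\in[2n,2n+1]$, then $M$ is a quotient of $\mathbb HH^n$.
\item For every $n\geq2$ there is such a manifold with $W\not\equiv0$
and $|W|=O(e^{-2r})$. On it, the integral in (\ref{growth}) is
$O(e^{2R})$, and $W\in L^p$ for all $p>2n+1$.
\end{enumerate}
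\end{thm}

The integral condition involves no smallness, and we assume no bound
on the sectional curvature or the injectivity radius. If $W$ is
bounded, part 2 covers every $p\leq 2n+1$. The theorem fails for
$n=1$, since Pedersen's complete self-dual Einstein metrics on the
ball \cite{ped} have $W\in L^2$. It also fails in finite volume,
because of the locally symmetric spaces of higher rank. In that case
our method gives the following.

\begin{thm}\label{finite}
Let $(M,g)$ be a complete, connected quaternionic-K\"ahler manifold of
dimension $4n\geq 8$ and finite volume, with $\nu\neq0$ and
$W\not\equiv0$.
\begin{enumerate}
\item On a dense open set, $W(X,\cdot)=0$ implies $X=0$.
\item Suppose that $M$ is compact and $\nu=-4$. If the
$1$-neighbourhood of a measurable set $A$ has volume $v\Vol(M)$, then
$$
\int_A|W|^2\leq\Big(v+\sqrt{\frac{v}{8n}}\Big)\int_M|W|^2 .
$$
\end{enumerate}
\end{thm}

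Part 1 removes the Killing condition and the sign condition from the
result of \cite{dp} quoted above. Part 2 says that a compact example
cannot have its Weyl curvature concentrated in a small proportion of
the manifold, in contrast with the Einstein metrics on branched covers
of real hyperbolic manifolds in \cite{fp}. We do not settle the
question of local symmetry for compact manifolds.

The proofs rest on the observation that the non-negative tensor
$$
\Theta_W(X,Y)=\sum_i\langle W(X,e_i),W(Y,e_i)\rangle
$$
is closed, in a sense which makes it the analogue of a closed positive
$(1,1)$-form. This is shown in Section \ref{prel}. In Section
\ref{hodge} we prove a weighted Hodge index inequality for such
tensors and localize it with the wave equation. This gives
(\ref{growth}) when $W$ has trivial kernel at some point. Section
\ref{kernel} treats the remaining case, through the foliation defined
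by the kernel. Section \ref{last} contains the compact estimate and
the examples.

Gap theorems of this kind are known for real hyperbolic space. Shi and
Tian \cite{st} assume a pole and curvature decay of order greater than
two, and propose studying other symmetric spaces. Gicquaud, Ji and Shi
\cite{gjs} treat Einstein manifolds with $L^p$ Weyl tensor and an
essential set. Some restriction at infinity is needed in the real
case, as the AdS--Schwarzschild metrics show. In the quaternionic
case, Biquard \cite{biq} studied the determination of a metric by a
given conformal infinity, and Kong, Li and Zhou \cite{klz} obtained
comparison theorems and rigidity results for the ends. Theorem
\ref{main} does not presuppose a conformal infinity.

Several of our tools come from elsewhere. The operator $\cB$ below is
Baston's \cite{baston}, and its Monge--Amp\`ere calculus is due to
Alesker \cite{al2}. On a hyper-K\"ahler manifold, $\Theta_W$
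represents the theta-graph class used by Hitchin and Sawon \cite{hs}.
The passage from a pointwise Alexandrov inequality to a spectral gap
follows Shenfeld and van Handel \cite{svh}. Without weights, that gap
is the known bound $8n$ for the Laplacian \cite{cor}, \cite{homma}.

\section{Preliminary material}\label{prel}

Throughout, $(M,g)$ is complete, connected and quaternionic-K\"ahler,
of dimension $4n\geq8$ and scalar curvature $4n(n+2)\nu$. Unless
stated otherwise, $\nu=-4$ and integrals refer to the Riemannian
measure.\\

{\bf Quaternionic-K\"ahler manifolds.} We use the notation of
\cite{sal}. Locally $T_{\mathbb C}M=E\otimes H$ and
$g=\epsilon_E\otimes\epsilon_H$, where $\epsilon_E$ and $\epsilon_H$
are parallel symplectic forms. An admissible basis $J_1,J_2,J_3$ of
the quaternionic bundle $Q$ acts on the factor $H$, and we put
$J_0=\mathrm{Id}$. The curvature tensor is the sum of $W$ and the
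curvature tensor of the space form with the same $\nu$. The tensor $W$
is given by a section $w$ of $S^4E^*$. Since $S^4E$ does not occur in
$\Lambda^2E\otimes\Lambda^2E$,
\begin{equation}\label{linetrace}
\sum_{a=0}^3W(J_aY,X,X,J_aY)=0,\qquad\forall X,Y\in TM.
\end{equation}

We regard $W$ as a bundle-valued $2$-form,
$$
W(x\otimes h,y\otimes h')=\epsilon_H(h,h')F(x,y),\qquad
F(x,y)=w(x,y,\cdot,\cdot).
$$
The Bianchi identity $d^\nabla W=0$, evaluated on $x\otimes h$,
$y\otimes h$, $z\otimes h'$, reads
\begin{equation}\label{bianchi}
(\nabla_{x\otimes h}F)(y,z)=(\nabla_{y\otimes h}F)(x,z).
\end{equation}
Thus $\nabla w$ is symmetric in its five arguments from $E$. We also
need the volume comparison of \cite{klz}, Corollary 2.1:
\begin{equation}\label{volume}
\Vol(B_R)\leq C(n)\,e^{(4n+2)R}.
\end{equation}

{\bf Hermitian forms.} A symmetric bilinear form on $TM$ is called
Hermitian if it is invariant under $J_1,J_2,J_3$. The Hermitian part
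of a symmetric form $S$ is
$S^H=\frac14\sum_{a=0}^3S(J_a\cdot,J_a\cdot)$. For a covector $\xi$,
\begin{equation}\label{square}
0\leq(\xi\otimes\xi)^H\leq\tfrac14|\xi|^2g .
\end{equation}
A Hermitian form has $n$ eigenvalues, each repeated four times. Its
rank is the number of these $n$ eigenvalues which are non-zero.

We identify Hermitian forms with real sections of $\Lambda^2E^*$, so
that $g$ corresponds to $\epsilon_E$. The mixed discriminant
$$
D(S_1,\dots,S_n)=\frac{S_1\wedge\dots\wedge S_n}{\epsilon_E^n}
$$
is the polarization of the product of the $n$ eigenvalues. We use two
facts from \cite{al1}, Section 1.1. First, $D$ is positive on positive
definite forms, and hence monotone in each argument when the others
are non-negative. Second, if $G$ and $T=(T_3,\dots,T_n)$ are positive
definite, then every Hermitian $S$ satisfies Alexandrov's inequality
\begin{equation}\label{alex}
D(S,S,T)\,D(G,G,T)\leq D(S,G,T)^2 .
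\end{equation}

For $h\in H$, define an antiderivation on sections of $\Lambda^*E^*$
by $d_h=\sum_Ax^A\wedge\nabla_{x_A\otimes h}$, where $\{x_A\}$ and
$\{x^A\}$ are dual frames. A Hermitian form $S$ is {\it closed} if
$d_hS=0$ for all $h$. The Baston operator on functions is
$$
\cB f=(\nabla df)^H+2fg .
$$
It obeys the chain rule
\begin{equation}\label{chain}
\cB(\Phi(f))=\Phi'(f)\,\cB f+\Phi''(f)(df\otimes df)^H
+2\big(\Phi(f)-f\Phi'(f)\big)g .
\end{equation}
On $\mathbb HH^n$, the Hessian of $r$ equals $2\coth 2r$ on
$Q\nabla r$ and $\coth r$ on the orthogonal complement of the
quaternionic line of $\nabla r$. It follows that
\begin{equation}\label{model}
\cB(\cosh^{-2}r)=0\quad\text{on }\mathbb HH^n .
\end{equation}
We normalize the norm of $W$ by $|W|^2=\tr\Theta_W$.

\begin{lem}\label{closed}
\begin{enumerate}
\item The form $\Theta_W$ is Hermitian and closed.
\item The form $\cB f$ is closed for every smooth function $f$.
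\item Let $S_2,\dots,S_n$ be closed, and define a symmetric tensor $P$
by $\langle P,S\rangle=D(S^H,S_2,\dots,S_n)$ for all symmetric $S$.
Then $\dv P=0$. Consequently, if $f$ or $\varphi$ has compact support,
\begin{equation}\label{parts}
\int f\,D(\cB\varphi,S_2,\dots,S_n)=\int\varphi\,D(\cB f,S_2,\dots,S_n).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
1. Up to a constant, $\Theta_W$ is the tensor product of $\epsilon_H$
with
$$
\sum_{A,B}\epsilon_E^{AB}\,\langle F(\cdot,x_A)\wedge F(\cdot,x_B)\rangle
\in\Lambda^2E^*.
$$
So it is Hermitian. By (\ref{bianchi}), $d_h$ annihilates $F$, viewed
as a section of $E^*$ with values in a bundle. The Leibniz rule gives
$d_h\Theta_W=0$.

2. The section $h\mapsto d_h(\nabla df)^H$ of
$\Lambda^3E^*\otimes H^*$ is a $GL(E)$-equivariant linear expression
in $\nabla^3f$. It vanishes on totally symmetric tensors, since
$\Lambda^3H=0$ implies that $\Lambda^3E$ does not occur in
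$S^3(E\otimes H)$. By the Ricci identity, $d_h\cB f$ is therefore a
universal $\mathrm{Sp}(n)\mathrm{Sp}(1)$-equivariant linear expression
in $df$ and $W\otimes df$. The second part is zero, because
$S^4E\otimes E$ and $\Lambda^3E$ have no common irreducible summand.
The first part is the same as on $\mathbb HH^n$. There, by
(\ref{model}), it vanishes for one non-zero value of $df$, and hence
for all values.

3. Under the parallel isomorphism
$\Lambda^{2n-2}E^*\cong\Lambda^2E$, the form
$S_2\wedge\dots\wedge S_n$ corresponds to a constant multiple of $P$,
and the operators $d_h$ correspond to the divergence. So $\dv P=0$.
Both sides of (\ref{parts}) are then equal to
$\int\big(2f\varphi\tr P-P(df,d\varphi)\big)$.
\end{proof}

{\bf A comparison function.} Put $\beta=(1+\cosh^2r)^{-1}$, and note
that $\beta\leq4e^{-2r}$. The next lemma is the source of the exponent
in (\ref{growth}). It uses (\ref{linetrace}) in the same way as the
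Laplacian comparison of \cite{klz}.

\begin{lem}\label{barrier}
There is a smooth function $b$ on $M$ with $\beta\leq b\leq2\beta$ and
$\cB b\geq\beta^3g$.
\end{lem}

\begin{proof}
On $\mathbb HH^n$ we have $\beta=u/(1+u)$ with $u=\cosh^{-2}r$, and
$(du\otimes du)^H\leq u^2g$ by (\ref{square}). Hence (\ref{chain}) and
(\ref{model}) give
$$
\cB\beta\geq\Big(\frac{2u^2}{(1+u)^2}-\frac{2u^2}{(1+u)^3}\Big)g
=2\beta^3g .
$$

Now let $x\in M$ with $\ell=r(x)>0$, and let $\gamma:[0,\ell]\to M$ be
a minimizing geodesic from the base point to $x$. Write $Y\in T_xM$ as
$Y_1+Y_2$, with $Y_1$ in the quaternionic line of $\gamma'$ and $Y_2$
orthogonal to it. Using parallel transport, put
$$
Y(t)=\frac{\sinh2t}{\sinh2\ell}\,Y_1+\frac{\sinh t}{\sinh\ell}\,Y_2 .
$$
Let $\tilde r(\exp_xY)$ be the length of the curve
$t\mapsto\exp_{\gamma(t)}Y(t)$. Near $x$, the function $\tilde r$ is
smooth and $\tilde r\geq r$, with equality at $x$. At $x$ its gradient
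is $\gamma'$, and its Hessian is the index form of the normal part of
$Y(t)$. The map $Y\mapsto Y(t)$ commutes with $Q$, so by
(\ref{linetrace}) the tensor $W$ does not contribute to
$(\nabla d\tilde r)^H$. This Hermitian part therefore has the same
value as on $\mathbb HH^n$. Thus $(1+\cosh^2\tilde r)^{-1}$ touches
$\beta$ from below at $x$, and its image under $\cB$ is at least
$2\beta^3g$ at $x$. At the base point, $\beta$ itself is smooth and
has this property.

It remains to apply Richberg's gluing argument. Add
$c_1-c_2\,\mathrm{dist}(x,\cdot)^2$ to the function just constructed,
with $0<c_1\ll c_2\ll1$. On a small closed ball $V_x$ we obtain a
smooth function $f_x$ such that
$$
(\nabla df_x)^H>(\beta^3-2\beta)g,\qquad f_x<2\beta,\qquad
f_x(x)>\beta(x),\qquad f_x<\beta\ \text{ on }\partial V_x .
$$
Choose a locally finite family of these balls for which the sets
$\{f_x>\beta\}$ cover $M$. Let $b$ be the regularized maximum of the
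corresponding functions, with sufficiently small parameters
(\cite{dem}, Chapter I, Section 5.E). It is smooth and lies between
$\beta$ and $2\beta$. The regularized maximum is convex, with
non-negative partial derivatives of sum one. Hence
$(\nabla db)^H\geq(\beta^3-2\beta)g$, and $\cB b\geq\beta^3g$.
\end{proof}

\section{Closed Hermitian forms on quaternionic-K\"ahler
manifolds}\label{hodge}

The aim of this section is the following growth estimate.

\begin{prop}\label{mass}
Suppose that $M$ has infinite volume, and let $1\leq k\leq n-1$. Let
$\Theta\geq0$ be a smooth closed Hermitian form whose rank is at least
$k$ at some point. Then there is $c>0$ such that, for all large $R$,
$$
\int_{B_{R+3}\setminus B_R}(\tr\Theta)^{k+1}\geq c\,e^{2R}.
$$
\end{prop}

We divide the proof into three lemmas. Fix closed positive definite
forms $T=(T_3,\dots,T_n)$, the list being empty if $n=2$, and write
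$[S,S']=D(S,S',T)$. Fix also a smooth function $\chi>0$ for which
$G=\cB\chi$ is positive definite. Let $P$ be the tensor associated to
$(G,T)$ by Lemma \ref{closed}. Define a measure and an operator by
$$
dm=\chi\,[G,G]\,d\mathrm{vol},\qquad
L\psi=-\frac{\dv(\chi^2P\,d\psi)}{\chi\,[G,G]} .
$$
In the rest of this section, $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(m)$. The operator $L$ is elliptic and
symmetric, with
\begin{equation}\label{energy}
\langle\psi,L\psi\rangle=\int\chi^2\,[(d\psi\otimes d\psi)^H,G],
\qquad\psi\in C_c^\infty(M).
\end{equation}
Since $\dv P=0$, expanding $\cB(\chi\psi)$ gives
\begin{equation}\label{conj}
[\cB(\chi\psi),G]=(\psi-L\psi)\,[G,G].
\end{equation}

\begin{lem}\label{index}
Let $\Theta\geq0$ be closed, and put $t=[\Theta,G]/[G,G]$. If $\psi$
is smooth and supported in a compact set $K$, then
\begin{equation}\label{key}
\langle\psi,L\psi\rangle\leq\int_K(t+L\psi)^2\,dm .
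\end{equation}
\end{lem}

\begin{proof}
Let $\varphi=\chi\psi$ and $S=\Theta-\cB\varphi$. By (\ref{alex}) and
(\ref{conj}),
\begin{align*}
\int_K\chi[S,S]&\leq\int_K(t-\psi+L\psi)^2\,dm\\
&=\int_K(t+L\psi)^2\,dm-2\langle t,\psi\rangle
-2\langle\psi,L\psi\rangle+\|\psi\|^2 .
\end{align*}
The forms $\Theta$ and $\cB\varphi$ are closed, so (\ref{parts}) lets
us move $\cB$ from $\varphi$ to $\chi$:
\begin{align*}
\int_K\chi[S,S]&=\int_K\chi[\Theta,\Theta]-2\int\varphi\,[\Theta,G]
+\int\varphi\,[\cB\varphi,G]\\
&=\int_K\chi[\Theta,\Theta]-2\langle t,\psi\rangle
+\|\psi\|^2-\langle\psi,L\psi\rangle .
\end{align*}
Compare the two expressions and use $[\Theta,\Theta]\geq0$.
\end{proof}

We now choose $T$ and $\chi$, in the setting of Proposition
\ref{mass}. For $0<\varepsilon\leq1$, let $T$ consist of $k-1$ copies
of $\Theta+\varepsilon g$ and $n-k-1$ copies of $g$. Let $\Phi$ be a
smooth convex function with $\Phi(x)=1$ for $x\leq\frac12$ and
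$\Phi(x)=x$ for $x\geq\frac32$. With $b$ as in Lemma \ref{barrier},
set
$$
\delta=16e^{-2R},\qquad\chi=\delta\,\Phi(b/\delta).
$$
The functions $\Phi'$ and $\Phi-x\Phi'$ are non-negative and have no
common zero, so $G>0$ by (\ref{chain}). On any fixed compact set,
$\chi=b$ once $R$ is large. Moreover $b\leq8e^{-2r}$, so
\begin{equation}\label{outside}
\chi=\delta,\qquad G=2\delta g\qquad\text{on }M\setminus B_R .
\end{equation}

\begin{lem}\label{gap}
The operator $L$ is essentially self-adjoint on $C_c^\infty(M)$, and
$L\geq1$. If $f\in C_c^\infty(B_{R+1})$ and $|s|\leq4$, then
$\cos(s\sqrt L)f$ is smooth and supported in $B_{R+3}$.
\end{lem}

\begin{proof}
The operator $L$ is the weighted Laplacian of the measure $m$ and the
metric $\hat g$ given on covectors by
$$
|\xi|^2_{\hat g}=\chi\,[(\xi\otimes\xi)^H,G]/[G,G].
$$
By (\ref{square}) and (\ref{outside}), $\hat g\geq8g$ outside $B_R$.
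Hence $\hat g$ is complete, so $L$ is essentially self-adjoint and its
wave equation has unit propagation speed for $\hat g$
\cite{chernoff}. Crossing $B_{R+3}\setminus B_{R+1}$ requires
$\hat g$-length at least $2\sqrt8>4$. This proves the assertion on
supports.

Lemma \ref{index}, applied to the zero form with the same $T$, gives
$\langle\psi,L\psi\rangle\leq\|L\psi\|^2$ on a core of $L$. So the
spectrum of $L$ lies in $\{0\}\cup[1,\infty)$. By (\ref{energy}), the
kernel consists of constants. Outside $B_R$ we have
$dm\geq4\delta^3\varepsilon^{k-1}d\mathrm{vol}$. Thus $m(M)=\infty$,
and the kernel is zero.
\end{proof}

Choose $\zeta\in C_c^\infty(B_{R+1})$ with $0\leq\zeta\leq1$ and
$\zeta=1$ on $B_R$, and put $f=\zeta t$. The next lemma bounds a weak
norm of $t$ on the whole ball by its $L^2$ norm on a shell. It uses
the wave equation technique of \cite{cgt}.

\begin{lem}\label{shell}
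We have
$$
\langle f,L^{-1}f\rangle\leq4\int_{B_{R+3}\setminus B_R}t^2\,dm .
$$
\end{lem}

\begin{proof}
Put $N^2=\langle f,L^{-1}f\rangle$ and
$\sigma(x)=\sin(4\sqrt x)/(4\sqrt x)$. Consider
$$
\psi=-L^{-1}\big(1-\sigma(L)\big)f
=-\frac18\int_0^4(4-s)^2\cos(s\sqrt L)f\,ds .
$$
By Lemma \ref{gap}, $\psi$ is smooth and supported in the closure $K$
of $B_{R+3}$. On the spectrum of $L$ we have
$|\sigma(x)|\leq1/(4\sqrt x)\leq1/4$. Therefore
$$
\langle\psi,L\psi\rangle\geq\big(\tfrac34N\big)^2,\qquad
\|\sigma(L)f\|\leq\tfrac14N .
$$
Since $t+L\psi=(1-\zeta)t+\sigma(L)f$, inequality (\ref{key}) yields
$$
\tfrac34N\leq\Big(\int_K(1-\zeta)^2t^2\,dm\Big)^{1/2}+\tfrac14N ,
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
Write $\theta=\tr\Theta$, so that $\Theta\leq\theta g$. By
(\ref{outside}), outside $B_R$ we have
$$
t^2\,dm=\delta\,\frac{[\Theta,g]^2}{[g,g]}\,d\mathrm{vol}
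\leq\delta\,\theta^2(\theta+\varepsilon)^{k-1}\,d\mathrm{vol}.
$$

Fix $\eta\in C_c^\infty(M)$, non-negative, and positive at a point
where $\Theta$ has rank at least $k$. Let $R$ be so large that
$\chi=b$ and $\zeta=1$ near the support of $\eta$. By monotonicity of
$D$,
$$
\langle f,\eta\rangle=\int\eta\,b\,[\Theta,\cB b]\geq
\int\eta\,\beta^4\,D(\underbrace{\Theta,\dots,\Theta}_{k},g,\dots,g)
=:c_1>0 .
$$
Also $\langle\eta,L\eta\rangle\leq c_2$, where $c_2$ is the value of
(\ref{energy}) for $\psi=\eta$, $\chi=b$ and $\varepsilon=1$. Neither
constant depends on $R$ or $\varepsilon$. The Cauchy--Schwarz
inequality and Lemma \ref{shell} now give
$$
\frac{c_1^2}{c_2}\leq\langle f,L^{-1}f\rangle\leq
64\,e^{-2R}\int_{B_{R+3}\setminus B_R}\theta^2(\theta+\varepsilon)^{k-1}.
$$
Let $\varepsilon\to0$.
\end{proof}

\begin{rem}{\rm
Part 1 of Lemma \ref{closed} uses only (\ref{bianchi}). It applies
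equally to the curvature $F$ of any instanton, that is, of a metric
connection whose curvature $2$-form is of type $S^2E$. Taking $k=1$,
we see that if $M$ has infinite volume, then every instanton with
$\int_{B_R}|F|^4=o(e^{2R})$ is flat.}
\end{rem}

\section{The kernel of the quaternionic-Weyl tensor}\label{kernel}

In this section we allow $\nu=4\kappa$, with $\kappa=\pm1$. We prove
the following statement, and then deduce the first two parts of
Theorem \ref{main} and the first part of Theorem \ref{finite}.

\begin{prop}\label{null}
Suppose that $W\not\equiv0$ and that
$\cN=\{X:W(X,\cdot)=0\}$ is non-zero at every point. Then $\kappa=-1$,
the volume of $M$ is infinite, and (\ref{growth}) holds.
\end{prop}

Let $q$ be the maximal rank of $\Theta_W$, let $U$ be the open set
where it is attained, and put $d=n-q$. Then $q,d\geq1$. On $U$ we have
$\cN_{\mathbb C}=E_0\otimes H$ and $\cN^\perp_{\mathbb C}=E_1\otimes H$,
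where $E_0$ is the kernel of $w$ and $E_1$ is its orthogonal
complement, of rank $2q$. For a section $X$ of $\cN$, define
$$
C_X:\cN^\perp\to\cN^\perp,\qquad C_XY=(\nabla_YX)^\perp ,\qquad
\tau(X)=\tr C_X .
$$
Both expressions are tensorial in $X$. We also view $\tau$ as a
section of $\cN$.

The first lemma is the classical argument for nullity foliations; see
\cite{ferus}, and \cite{alexandrov} for a related foliation in
quaternionic-K\"ahler geometry.

\begin{lem}\label{riccati}
The distribution $\cN$ is totally geodesic on $U$, and for every unit
vector $X\in\cN$,
\begin{equation}\label{trace}
(\nabla_X\tau)(X)=-\tr C_X^2-4q\kappa .
\end{equation}
The endomorphism $C_X$ has no real eigenvalue less than $-1$ if
$\kappa=-1$, and no negative eigenvalue if $\kappa=1$.
\end{lem}

\begin{proof}
For a section $\xi$ of $E_0$, differentiation of $w(\xi,\cdot,\cdot,\cdot)=0$
gives
\begin{equation}\label{sym}
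w(\nabla_{x\otimes h}\xi,y,z,v)=-(\nabla_{x\otimes h}w)(\xi,y,z,v).
\end{equation}
This is symmetric in $x,y,z,v$. It vanishes for $y\in E_0$, and hence
for $x\in E_0$. So $\cN$ is totally geodesic.

Let $\gamma$ be the geodesic with $\gamma'(0)=X$. While it stays in
$U$, it is tangent to $\cN$, and $\cN^\perp$ is parallel along it.
Since $R(Y,\gamma')\gamma'=\kappa Y$ for $Y\in\cN^\perp$, the
endomorphism $C=C_{\gamma'}$ satisfies $C'+C^2+\kappa=0$. Its trace is
(\ref{trace}). In a parallel frame, the solution of $A'=CA$ with
$A(0)=\mathrm{Id}$ is
$$
A(t)=\cosh t+C_X\sinh t\quad(\kappa=-1),\qquad
A(t)=\cos t+C_X\sin t\quad(\kappa=1).
$$
For $Y,Z\in\cN^\perp$, the identity $(d^\nabla W)(\gamma',Y,Z)=0$
reads
$$
(\nabla_{\gamma'}W)(Y,Z)+W(CY,Z)+W(Y,CZ)=0 .
$$
So $W(A(t)Y,A(t)Z)$ is parallel. By continuity, this would remain true
at a first time $t_0$ at which $\gamma$ leaves $U$. Then
$W(A(t_0)Y,\cdot)\neq0$ for every non-zero $Y\in\cN^\perp$, so
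$\Theta_W$ has rank $q$ at $\gamma(t_0)$, a contradiction. Thus
$\gamma$ stays in $U$, and $A(t)$ is invertible for all $t\geq0$. The
assertion on eigenvalues follows.
\end{proof}

Real eigenvalues alone would not control $\tr C_X^2$. Here they do,
because of the quaternionic structure and the commutativity of the
centre of a quartic form \cite{har}.

\begin{lem}\label{char}
At each point of $U$ there are complex linear forms
$\lambda_j=\alpha_j+i\alpha_j'$ on $\cN$, $1\leq j\leq2q$, with
$\alpha_j$ and $\alpha_j'$ real, such that
$$
\tau=2\sum_j\alpha_j,\qquad
\sum_{i=1}^{4d}\tr C_{e_i}^2=-4\sum_j\big(|\alpha_j|^2-|\alpha_j'|^2\big)
$$
for an orthonormal basis $\{e_i\}$ of $\cN$. If $\kappa=-1$, then
$|\alpha_j|^2+|\alpha_j'|^2\leq1$. If $\kappa=1$, then $\lambda_j=0$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the space of endomorphisms $a$ of $E_1$ for which
$w(ax,y,z,v)$ is totally symmetric. Such an endomorphism can be moved
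from one argument of $w$ to another. So for $a,a'\in\mathcal A$,
$$
w(aa'x,y,z,v)=w(x,ay,a'z,v)=w(a'ax,y,z,v).
$$
As $w$ has no kernel on $E_1$, the elements of $\mathcal A$ commute.
Choose a basis in which they are all triangular, with diagonal entries
$\mu_j(a)$.

For $\xi\in E_0$ and $h\in H$, let $c(\xi,h)x$ be the $E_1$-component
of $\nabla_{x\otimes h}\xi$. By (\ref{sym}), $c(\xi,h)\in\mathcal A$.
If $X=\sum_l\xi_l\otimes h_l$, then
$C_X(x\otimes h)=\sum_lc(\xi_l,h)x\otimes h_l$. Hence $C_X$ is block
triangular, with diagonal blocks $\Lambda_j(X)\in\mathrm{End}(H)$
given by
$$
\Lambda_j(X)h=\sum_l\mu_j\big(c(\xi_l,h)\big)h_l .
$$
These satisfy $\Lambda_j(J_aX)=J_a\Lambda_j(X)$. Setting
$\lambda_j=\frac12\tr\Lambda_j$, we obtain
$$
\Lambda_j(X)=\lambda_j(X)\,\mathrm{Id}-\sum_{a=1}^3\lambda_j(J_aX)J_a .
$$
It follows that
$$
\sum_i\tr\Lambda_j(e_i)^2=-4\sum_i\lambda_j(e_i)^2,\qquad
\sum_i\tr\big(\Lambda_j(e_i)\Lambda_j(e_i)^*\big)=8|\lambda_j|^2 .
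$$
Summing the traces over $j$ and taking real parts gives the two
formulas of the lemma.

By the second identity, there is a unit vector $h\in H$ with
$\sum_i|\Lambda_j(e_i)h|^2\geq4|\lambda_j|^2$. The map
$X\mapsto\Lambda_j(X)h$ from $\cN$ to $H\cong\mathbb H$ is
quaternion-linear. So its four singular values coincide, and their
common value $s$ is at least $|\lambda_j|$. If $s>0$, there is a unit
vector $X$ with $\Lambda_j(X)h=-sh$. Then $-s$ is an eigenvalue of
$C_X$, and Lemma \ref{riccati} gives the bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{null}]
If $\kappa=1$, then $\tau=0$ and $\sum_i\tr C_{e_i}^2=0$ on $U$, which
contradicts (\ref{trace}). So $\kappa=-1$.

Let $\rho$ be the $q$-th elementary symmetric function of the $n$
eigenvalues of $\Theta_W$. It is smooth on $M$ and positive exactly on
$U$. Apply part 3 of Lemma \ref{closed} to $q$ copies of $\Theta_W$
and $d-1$ copies of $g$. On $U$, the resulting tensor $P$ is a
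positive constant times $\rho$ times the orthogonal projection onto
$\cN$. The equation $\dv P=0$ gives
\begin{equation}\label{rho}
d\rho(X)=-\rho\,\tau(X),\qquad\forall X\in\cN .
\end{equation}
For a section $V$ of $\cN$ we have
$\dv V=\sum_i g(\nabla_{e_i}V,e_i)+\tau(V)$. Combining this with
(\ref{trace}), (\ref{rho}) and Lemma \ref{char}, we get
\begin{equation}\label{divergence}
\rho^{-s}\dv(\rho^s\tau)=(1-s)|\tau|^2
+\sum_{j=1}^{2q}\big(8d+4|\alpha_j|^2-4|\alpha_j'|^2\big)
\end{equation}
for every real $s$. For $s=0$, the right side is at least $8q$. For
$s=n/q$, we use $s-1=d/q$ and $|\tau|^2\leq8q\sum_j|\alpha_j|^2$ to
bound it below by
$$
\sum_{j=1}^{2q}\big((8d-4)(1-|\alpha_j|^2)+4-4|\alpha_j'|^2\big)\geq8q .
$$
Thus
\begin{equation}\label{positive}
\dv(\rho^s\tau)\geq8q\,\rho^s\qquad\text{for }s=0\text{ and }s=n/q .
\end{equation}

We next justify integration by parts on $U$. Suppose that $V$ is a
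smooth section of $\cN$ with $|V|\in L^1(U)$, and that $\dv V\geq v_0$
for some $v_0\in L^1(U)$. We claim that
\begin{equation}\label{stokes}
\int_Uv_0\leq0 .
\end{equation}
Indeed, the Lipschitz functions
$\zeta_l=\big(1-(r+|\log\rho|)/l\big)_+$ have compact support in $U$
and increase to $1$. By (\ref{rho}) and $|\tau|\leq4q$, their
gradients along $\cN$ are at most $(1+4q)/l$. So
$\int\zeta_lv_0\leq-\int d\zeta_l(V)\to0$.

If the volume of $M$ were finite, (\ref{stokes}) with $V=\tau$ and
$v_0=8q$ would be a contradiction. So the volume is infinite.

Finally, put $s=n/q$. For a non-negative $f\in C_c^\infty(M)$, let
$\nabla^\cN f$ be the component of its gradient in $\cN$, and set
$$
V=\rho^s\big(\nabla^\cN f+(s-1)f\tau\big).
$$
The first-order terms in $f$ cancel in $\dv V$, and (\ref{positive})
gives
$$
\dv V=\rho^s\tr_\cN\nabla df+(s-1)f\dv(\rho^s\tau)
\geq\rho^s\tr_\cN\cB f .
$$
Hence $\int_U\rho^s\tr_\cN\cB f\leq0$. Take $\delta=8e^{-2R}$ and
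$f=\Psi(b)$, where $\Psi$ is smooth and convex, vanishes on
$(-\infty,\delta]$ and has derivative $1$ on $[2\delta,\infty)$. Then
$f$ vanishes outside $B_R$, and $\Psi-x\Psi'\geq-2\delta$. By
(\ref{chain}) and Lemma \ref{barrier},
$$
\int_{\{b\geq2\delta\}}\beta^3\rho^s\leq4\delta\int_{B_R}\rho^s .
$$
The left side is non-decreasing in $R$ and eventually positive. Since
$\rho^{n/q}\leq|W|^{2n}$, this proves (\ref{growth}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
If $W\equiv0$, the universal cover of $M$ is $\mathbb HH^n$. Suppose
that $W\not\equiv0$. If $\Theta_W$ is positive definite at some point,
then (\ref{growth}) follows from Proposition \ref{mass} with $k=n-1$.
Otherwise it follows from Proposition \ref{null}.

If $|W|=o(e^{-2r})$, then summing over shells of width one and using
(\ref{volume}) gives $\int_{B_R}|W|^{2n}=o(e^{2R})$. If $W\in L^p$
with $2n\leq p\leq2n+1$, then $(4n+2)(1-2n/p)\leq2$. H\"older's
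inequality and (\ref{volume}) give
$$
\limsup_{R\to\infty}\ e^{-2R}\int_{B_R}|W|^{2n}
\leq C\,\|W\|^{2n}_{L^p(M\setminus B_{R_0})}
$$
for every $R_0$, so the left side is zero. In both cases
(\ref{growth}) fails, and $W\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}, part 1]
By Proposition \ref{null}, $\det\Theta_W$ is not identically zero. An
Einstein metric is real analytic (\cite{besse}, Theorem 5.26), so
$\det\Theta_W$ is non-zero on a dense open set.
\end{proof}

\section{Compact manifolds and sharpness of the
exponents}\label{last}

We first record what Lemma \ref{index} says on a compact manifold.

\begin{prop}\label{equi}
Let $M$ be compact, with $\nu=-4$ and $W\not\equiv0$. For every
Lipschitz function $\eta$,
$$
\left|\frac{\int\eta\,|W|^2}{\int|W|^2}-\frac{\int\eta}{\Vol(M)}\right|^2
\leq\frac1{8n\Vol(M)}\int|d\eta|^2 .
$$
\end{prop}

\begin{proof}
Apply Lemma \ref{index} with $\chi=1$, $T=(g,\dots,g)$,
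$\Theta=\Theta_W$ and $K=M$. Then $L=\frac1{8n}\nabla^*\nabla$,
$t=\frac1{8n}|W|^2$ and $dm=4\,d\mathrm{vol}$. Let $\bar t$ be the
mean of $t$, and solve $L\psi=\bar t-t$. Inequality (\ref{key})
becomes $\langle\psi,L\psi\rangle\leq\bar t^{\,2}m(M)$. Therefore, in
$L^2(m)$,
$$
\langle t-\bar t,\eta\rangle^2\leq
\bar t^{\,2}m(M)\cdot\frac1{8n}\int|d\eta|^2\,dm .
$$
Divide by $\bar t^{\,2}m(M)^2$.
\end{proof}

Part 2 of Theorem \ref{finite} follows on taking
$\eta=(1-\mathrm{dist}(\cdot,A))_+$.\\

It remains to prove part 3 of Theorem \ref{main}. We use one of
Galicki's complete circle quotients \cite{gal}, and verify its rate of
decay. Give $\mathbb H^{n+2}$ the form
$$
\langle x,y\rangle=-\bar x_0y_0+\sum_{j=1}^{n+1}\bar x_jy_j ,
$$
so that $\mathbb HH^{n+1}=\{\langle x,x\rangle=-1\}/\mathrm{Sp}(1)$.
Let the circle act with generator $A=\mathrm{diag}(i,2i,\dots,2i)$,
and let $M$ be the quotient of the set $\{\langle x,Ax\rangle=0\}$.

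Normalize $x_0=f>0$, and write $(x_1,\dots,x_{n+1})=z+z'j$ with
$z,z'\in\mathbb C^{n+1}$. Then $f^2=1+|z|^2+|z'|^2$, and the equations
become
$$
|z|^2=1+3|z'|^2,\qquad\sum_lz_lz_l'=0 .
$$
The circle acts on $(z,z')$ with weights $(1,3)$, hence freely. So $M$
is a complete quaternionic-K\"ahler manifold with $\nu=-4$ \cite{gl},
diffeomorphic to a vector bundle over $\mathbb CP^n$. It is simply
connected and not contractible, so $W\not\equiv0$. Note that
$\langle Ax,Ax\rangle=3f^2-4\geq f^2$.

A unit tangent vector of $M$ is represented by a vector $v$ with
$\langle x,v\rangle=\langle Ax,v\rangle=0$. Write $v=xc+\tilde v$,
with $c\in\mathbb H$ and $\tilde v_0=0$. Then
$\langle\tilde v,\tilde v\rangle=1-|c|^2\leq1$. For two such vectors,
$$
|\langle u,Av\rangle|=|\langle\tilde u,A\tilde v\rangle|\leq2 .
$$
Up to sign, the second fundamental form of the zero set and the
O'Neill tensor of the circle quotient are given on these vectors by
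the imaginary and real parts of $\langle u,Av\rangle/|Ax|$. Both are
therefore $O(f^{-1})$, and the formulas of Gauss and O'Neill give
$|W|=O(f^{-2})$.

On $\mathbb HH^{n+1}$, the function $f$ is the hyperbolic cosine of
the distance to the origin. Along the zero set, the component of its
gradient in the quaternionic line of $Ax$ has length $f/|Ax|\leq1$.
So on $M$, where $f$ is proper,
$$
|d\log f|^2=1-O(f^{-2}),\qquad
\tr\nabla d\log f\to4n+2\quad\text{as }f\to\infty .
$$
The first relation gives $r=\log f+O(1)$, whence $|W|=O(e^{-2r})$.
The second, together with the divergence theorem, shows that the
volume is infinite. The remaining assertions of part 3 follow from
(\ref{volume}). This completes the proof of Theorem \ref{main}.

\end{document}
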